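# Weak Kaon Production off the Nucleon at One Loop

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the hadronic current for $\nu_lN\to l^-N'K$ through third order in SU(3) heavy baryon chiral perturbation theory, for a massless lepton. The result covers all charge channels and partial waves at general low-energy kinematics. It consists of Born terms with physical form factors, a contact polynomial, and one-dimensional integrals of an elementary function with tabulated coefficients. At the $KN$ threshold, the $q^2$ dependence of all four amplitudes is independent of the contact constants. This gives low-energy theorems for a dependence that has so far been modeled by a common dipole. The loop corrections are large. In the $pK^+$ channel they raise the slope of the transverse electric amplitude by 65 to 100% of its dipole value, whereas the usual variation of the dipole mass allows about 20%.

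## I. Introduction

Single kaon production is the lowest-lying source of strangeness in neutrino interactions, and it is a background in searches for $p\to\bar\nu K^+$. Charged current $K^+$ production has now been measured by MINER$\nu$A [1] and MicroBooNE [2]. These data include associated production, and the MINER$\nu$A results show some tension with event generators [3].

The standard description of the elementary process is due to Rafi Alam, Ruiz Simo, Sajjad Athar and Vicente Vacas [4]. They derived the tree amplitudes from the lowest order chiral Lagrangian and added weak magnetism at the hyperon vertices. Higher orders were represented by one dipole form factor in $q^2$, whose mass $M_F=1$ GeV was varied by 10%. Saúl-Sala et al. [5] later attached phases to the contact term so that two $S$-wave amplitudes obey Watson's theorem, and they kept the dipole. Recent applications also work at tree level [6]. To our knowledge, the loop corrections have not been calculated.

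Loops are known for several related reactions. Bernard, Kaiser and Meißner showed that they modify the soft pion theorem [7] for threshold electroproduction [8]. They also derived the corresponding theorems for the axial current [9], which are the model for our threshold analysis. Weak pion production has been calculated to third order by Yao et al. [10]. With three flavors, one-loop results exist for associated photo- and electroproduction [11] and for kaon-nucleon scattering [12]. None of these gives the strangeness-changing production current.

Here we obtain that current through $O(p^3)$. We use the background field method, applied to heavy baryons by Ecker [13] and extended to SU(3) by Müller and Meißner [14]. Section II contains the derivation and the result, Eqs. (17)–(23). In Sec. III we test it against known limits, derive the threshold theorems and state our conclusions.

## II. Formalism

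We study

$$\nu_l+N(p)\to l^-+N'(p')+K(k).\tag{1}$$

Let $q$ be the momentum transferred by the leptons and $\epsilon_\mu$ the leptonic current. The amplitude is $G_FV_{us}H/\sqrt2$, with

$$H=\epsilon_\mu\langle N'K|\bar u\gamma^\mu(1-\gamma_5)s|N\rangle=H_V-H_A .$$

We assume isospin symmetry and neglect the lepton mass, so that $\epsilon\cdot q=0$. In terms of the $KN$ isospin $I$,

$$H(pK^+)=H^{1},\qquad H(nK^+)=\tfrac12(H^1+H^0),\qquad H(pK^0)=\tfrac12(H^1-H^0).\tag{2}$$

We work in the $KN$ rest frame and write $\omega=k_0$, $r=q-k$, $t=r^2$ and $\sigma_b=\boldsymbol\sigma\cdot\mathbf b$ for a vector $\mathbf b$. Spinors are normalized to unity. In terms of order $p^3$ the baryons are static and degenerate [15], and $q_0=\omega$.

**Lagrangian and background.** Let $t^a=\lambda^a/2$ and $u=e^{i\phi}$. The external currents $v_\mu,a_\mu$ enter through

$$V_\mu+A_\mu=u^\dagger(i\partial_\mu+v_\mu+a_\mu)u,\qquad V_\mu-A_\mu=u(i\partial_\mu+v_\mu-a_\mu)u^\dagger .$$

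With $\chi_\pm=u^\dagger\chi u^\dagger\pm u\chi u$, the lowest order Lagrangian is

$$\mathcal L=f^2\,{\rm Tr}\left(A_\mu A^\mu+\tfrac14\chi_+\right)+B^\dagger(i\partial_0+X)B,\qquad X=T(V_0)-\boldsymbol\sigma\cdot G(\mathbf A).\tag{3}$$

Here $T(\zeta)B=[\zeta,B]$ and $G(\zeta)B=D\{\zeta,B\}+F[\zeta,B]$, projected on the octet. We write $G^a=G(t^a)$, and $\hat\zeta$ for the antisymmetric matrix of $[\zeta,\cdot\,]$ acting on mesons.

Let $e_{mn}$ be the matrix units. The current carries flavor $w=e_{i3}$ and the outgoing kaon carries $\kappa=e_{3j}$, with $i,j=1,2$. The physical current has $i=1$. The commutator $z=[w,\kappa]$ splits into an isovector part $z^\pi$ and an isoscalar part $z^\eta$.

With $\mathcal N=-i/(\sqrt2f_K)$, the kaon gives the plane wave $A^{(2)}_\mu=\mathcal Nk_\mu\kappa$. The current gives $V^{(1)}_\mu=\epsilon_\mu w$ or $A^{(1)}_\mu=\epsilon_\mu w$. Expanding $V$ and $A$ and solving the meson field equation gives the mixed terms

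$$\text{axial: }\ V^{(12)}_\mu=-\mathcal N\epsilon_\mu z,\qquad 
\text{vector: }\ A^{(12)}_\mu=-\mathcal N\sum_{P=\pi,\eta}z^P\left[\epsilon_\mu+\frac{2k\cdot\epsilon\;r_\mu}{t-m_P^2}\right].\tag{4}$$

There is no kaon pole, since $\epsilon\cdot q=0$, and $\chi_+$ is constant to this order.

We introduce the quantum field $\xi=\xi^at^a$ by $u^2\to u\,e^{2i\xi/f}u$. With $\nabla_\mu\xi=\partial_\mu\xi-i[V_\mu,\xi]$, the terms needed at one loop are

$$\begin{aligned}\mathcal L_\xi={}&\tfrac12(\nabla_\mu\xi)^a(\nabla^\mu\xi)^a-\tfrac12\xi^b(\hat A_\mu\hat A^\mu+\tilde\chi)_{ba}\xi^a\\
&+\frac1fB^\dagger\left[iT([A_0,\xi])-\sigma_iG(\nabla_i\xi)\right]B\\
&+\frac1{2f^2}B^\dagger\left[iT([\xi,\nabla_0\xi])+\boldsymbol\sigma\cdot G([\xi,[\xi,\mathbf A]])\right]B,\end{aligned}\tag{5}$$

where $\tilde\chi_{ab}=\frac12{\rm Tr}(\{t^a,t^b\}\chi_+)$. A meson of momentum $\ell$ is thus absorbed with the vertex $(-i\sigma_\ell G^a+y^a)/f$ and emitted with $(i\sigma_\ell G^a+y^a)/f$, where

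$$y^a=iT([A_0,t^a])-i\boldsymbol\sigma\cdot G([\mathbf V,t^a]).\tag{6}$$

**Integrals.** Define

$$\langle O\rangle_{E,m}=\frac1i\int\frac{d^d\ell}{(2\pi)^d}\frac{O}{(\ell_0-E-i0)(m^2-\ell^2-i0)},\qquad \langle1\rangle=J,\qquad\langle\ell_i\ell_j\rangle=\delta_{ij}\mathcal K .$$

After subtraction at the scale $\lambda$ [16],

$$J(E,m)=\frac{E}{8\pi^2}\left(1-2\ln\frac m\lambda\right)-\frac{\sqrt{m^2-E^2}}{4\pi^2}\arccos\left(-\frac Em\right),\tag{7}$$

continued with $E\to E+i0$. A dot will denote $\partial/\partial E$. Integration by parts gives $\partial\mathcal K/\partial m^2=-J/2$ and $\dot{\mathcal K}=EJ+\Delta$, where $\Delta$ is the tadpole integral. Hence

$$\mathcal K(E)=\mathcal K(0)+E\Delta+E^2R(E),\qquad R(E)=\int_0^1dx\,xJ(xE).\tag{8}$$

A subscript, as in $J_a$ or $R_a$, indicates the meson mass.

We now collect all terms that are linear in both the current and the kaon. They fall into six classes.

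**(a) Terms contained in physical form factors.** The baryon loops depend on the background only through $V$, $A$ and $\chi_+$. An insertion of $V^{(12)}$ therefore gives the matrix element of the vector current $z$ between nucleons at momentum transfer $t$. A single $A$ cannot attach to a meson line, so the loops with one $A^{(12)}$ only renormalize the axial charges.

The purely mesonic loop is the functional of Gasser and Leutwyler [17]. It renormalizes masses and decay constants. For $\epsilon\cdot q=0$ it also multiplies the poles in Eq. (4) by $(f_K/f_P)f_+(q^2)$, where $f_+$ is the $K_{l3}$ form factor normalized to one in the SU(3) limit. No off-shell dependence on $t$ arises, because this loop is a two-point function in $q$.

Next, contract the two fields in the last line of Eq. (5). The terms linear in $V$ or $A$ do not depend on the baryon energy and belong to the vertex form factors. The term with $V$ on the meson line and $A$ at the vertex is proportional to $\epsilon\cdot q=0$. The term with $\hat A^2$ on the meson line is proportional to $r_0=0$.

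All remaining loops have two linear vertices. We omit their common factor $1/f^2$.

**(b) Both fields on the baryon line.** Let $X_1$ and $X_2$ be the values of $X$ for the current and the kaon, and let $Y=\sigma_iG^a$, with sums over $i$ and $a$ understood. Expanding $(\ell_0-E-X)^{-1}$ turns $\mathcal K$ into its divided differences. The self-energy, vertex and box graphs are

$$YY\,\mathcal K(E),\qquad YXY\,\frac{\mathcal K(E)-\mathcal K(0)}E,\qquad YXX'Y\,R(E).$$

By Eq. (8), the terms $\mathcal K(0)$ and $\Delta$ renormalize masses and couplings. We insert the rest into the pole graph $-X_1X_2/E$ at $E=-\omega$ and add the box. This gives

$$R_a(-\omega)\left(YX_1X_2Y-YX_1YX_2-X_1YX_2Y+X_1YYX_2\right).$$

Together with the opposite ordering, the sum is

$$R_a(-\omega)[Y,X_1][X_2,Y]+R_a(\omega)[Y,X_2][X_1,Y].\tag{9}$$

There is no baryon with positive strangeness, so a term vanishes if $X_1$ stands at the far right or $X_2$ at the far left.

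**(c) One field at each vertex.** These graphs give

$$y_2^ay_1^a\,J_a(\omega)+y_1^ay_2^a\,J_a(-\omega).\tag{10}$$

A graph with only one $y^a$ and one meson propagator has an integrand odd in $\boldsymbol\ell$ and vanishes.

**(d) Both fields on the meson line.** This occurs only for the axial current, with the insertion $-\mathcal N\,\epsilon\cdot k\,\{\hat w,\hat\kappa\}$. Introduce a Feynman parameter $x$, and let $\bar x=1-x$. The loop is the $x$ integral of $\frac32J+x\bar x\,\mathbf r^2\,\partial J/\partial m^2$ at $E=0$. Since $J(0,m)=-m/8\pi$, the contribution is

$$\mathcal N\frac{\epsilon\cdot k}{16\pi}\sum_{ba}S^{ba}\Omega_{ba}(t),\qquad \Omega_{ba}(t)=\int_0^1dx\left(3m_x-\frac{x\bar x\,t}{m_x}\right).\tag{11}$$

Here $m_x^2=\bar xm_a^2+xm_b^2-x\bar x\,t$ and $S^{ba}=G^b\{\hat w,\hat\kappa\}_{ba}G^a$.

**(e) The vector current on the meson line, with the kaon attached to the loop.** The current turns meson $a$ into meson $b$ with the vertex $2\ell\cdot\epsilon\,\hat w_{ba}$. Denote by $\langle O\rangle'_E$ the integral with both meson propagators and the factor $2\ell\cdot\epsilon$. We combine the propagators and use

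$$\frac{2\ell_\mu}{(m^2-\ell^2)^2}=\frac{\partial}{\partial\ell^\mu}\frac1{m^2-\ell^2}.$$

Integration by parts then gives

$$\langle O(\boldsymbol\ell)\rangle'_E=\int_0^1dx\,\left\langle\left(\epsilon_0\partial_E-\boldsymbol\epsilon\cdot\partial_{\boldsymbol\ell}\right)O(\boldsymbol\ell-x\mathbf q)\right\rangle_{E+x\omega,\,m_x},\tag{12}$$

now with $m_x^2=\bar xm_a^2+xm_b^2-x\bar x\,q^2$. In particular, for a spin matrix $\Gamma$,

$$\begin{aligned}W(\Gamma,E)&\equiv\langle\sigma_{\ell+q}\Gamma\sigma_\ell\rangle'_E\\
&=\int_0^1dx\left[\epsilon_0\left(\sigma_i\Gamma\sigma_i\,\dot{\mathcal K}-x\bar x\,\sigma_q\Gamma\sigma_q\,\dot J\right)+\left(x\sigma_\epsilon\Gamma\sigma_q-\bar x\sigma_q\Gamma\sigma_\epsilon\right)J\right].\end{aligned}\tag{13}$$

The kaon can leave from the absorption vertex, from the emission vertex or from the internal baryon. In units of $\mathcal N$, these three graphs are

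$$-\omega C_1\langle\sigma_\ell\rangle'_0,\qquad \omega C_2\langle\sigma_{\ell+q}\rangle'_{-\omega},\qquad -C_3\frac{W(\sigma_k,0)-W(\sigma_k,-\omega)}\omega .\tag{14}$$

**(f) The vector current on the meson line, with the kaon emitted first.** This graph is $-\mathcal NC_4W(1,-\omega)\sigma_k/\omega$. Part of it is the on-shell hyperon vertex, which is obtained from Eq. (13) at $\omega=0$ and fixed $q^2$:

$$W_0=\int_0^1dx\left[\epsilon_0\left(3\Delta+x\bar x\,q^2\dot J\right)+i\boldsymbol\sigma\cdot(\boldsymbol\epsilon\times\mathbf q)J\right]_{0,\,m_x}.\tag{15}$$

We assign this part to the Dirac and Pauli form factors and keep $W(1,-\omega)-W_0$.

The flavor factors in classes (e) and (f) are

$$\begin{aligned}C_1^{ba}&=T([\kappa,t^b])\,\hat w_{ba}G^a,& C_2^{ba}&=G^b\hat w_{ba}\,T([\kappa,t^a]),\\
C_3^{ba}&=G^b\hat w_{ba}\,G(\kappa)G^a,& C_4^{ba}&=G^b\hat w_{ba}\,G^aG(\kappa).\end{aligned}\tag{16}$$

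The vector parts of classes (b) and (c) have the same factors, because $[T(w),G^a]=G^b\hat w_{ba}$ and $\hat w_{ab}=-\hat w_{ba}$. Equations (9) and (10) become, respectively,

$$-\mathcal N\epsilon_0\sigma_k\left\{C_3^{ba}[R_b(\omega)+R_a(-\omega)]+3C_4^{ba}R_a(-\omega)\right\},$$

$$\mathcal N\omega\sigma_\epsilon\left[C_2^{ba}J_a(-\omega)-C_1^{ba}J_b(\omega)\right].$$

**The current.** Adding the six classes and the tree graphs, we find

$$H=H_B+H_c+\frac{\mathcal N}{f^2}(\Phi_V-\Phi_A),\qquad \Phi_V=\sum_{n=1}^4\sum_{ba}C_n^{ba}\Phi_n^{ba},\tag{17}$$

up to terms of order $p^4$ in the Lagrangian counting.

The Born term is kept covariant, so that it includes the recoil corrections:

$$\begin{aligned}H_B=\mathcal N\,\bar u(p')\Big\{&\epsilon_\mu\Big[F_1(t)\gamma^\mu+F_2(t)\frac{i\sigma^{\mu\nu}r_\nu}{2M}\Big]\\
&-\sum_{P=\pi,\eta}\Big[G_{A,P}(q^2)\,\epsilon_\mu+\frac{f_K}{f_P}\,\tilde\gamma_P\,f_+(q^2)\frac{2k\cdot\epsilon\;r_\mu}{t-m_P^2}\Big]\gamma^\mu\gamma_5\\
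&-\sum_{Y=\Lambda,\Sigma}\Pi_Y\,\tilde g_Y\,\epsilon_\mu\Big[f_1^Y\gamma^\mu+f_2^Y\frac{i\sigma^{\mu\nu}q_\nu}{2M}-g_1^Y\gamma^\mu\gamma_5\Big]\\
&\qquad\times\frac{\gamma\cdot(p-k)+M_Y}{(p-k)^2-M_Y^2}\,\gamma\cdot k\,\gamma_5\Big\}u(p).\end{aligned}\tag{18}$$

All its ingredients are physical quantities:

- $F_n=2F_n^p+F_n^n$ for $I=1$ and $F_n=3F_n^n$ for $I=0$, in terms of the electromagnetic form factors.
- $G_{A,P}$ is the nucleon axial form factor of the current $z^P$, and $\tilde\gamma_P$ is the corresponding pseudovector meson coupling. At lowest order both equal $\gamma_P=G(z^P)$.
- $f_1^Y$, $f_2^Y$ and $g_1^Y$ are the hyperon transition form factors at $q^2$, and $\tilde g_Y$ is the pseudovector $KNY$ coupling. At lowest order $f_1^\Lambda=-\sqrt{3/2}$, $f_1^\Sigma=-1$, $\tilde g_\Lambda=g_1^\Lambda=-(D+3F)/\sqrt6$ and $\tilde g_\Sigma=g_1^\Sigma=D-F$.

The isospin factors $\Pi_Y$ are given in Table I. With the lowest order values, Eq. (18) reproduces the leading contact, hyperon and meson exchange currents of Ref. [4].

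For the loop functions, write $J_+=J(x\omega,m_x)$, $J_-=J(-\bar x\omega,m_x)$ and $J_0=J(0,m_x)$, with $m_x$ as in Eq. (12). Then

$$\begin{aligned}\Phi_1={}&\omega\int_0^1dx\left\{\sigma_\epsilon[J_+-J_b(\omega)]+x\,\epsilon_0\sigma_q\dot J_+\right\},\\
\Phi_2={}&-\omega\int_0^1dx\left\{\sigma_\epsilon[J_--J_a(-\omega)]-\bar x\,\epsilon_0\sigma_q\dot J_-\right\},\end{aligned}\tag{19}$$

$$\begin{aligned}\Phi_3={}&\int_0^1dx\Big\{\epsilon_0\sigma_k\left[xJ_++\bar xJ_--R_b(\omega)-R_a(-\omega)\right]\\
&+x\bar x\,\epsilon_0\sigma_q\sigma_k\sigma_q\frac{\dot J_+-\dot J_-}\omega-(x\sigma_\epsilon\sigma_k\sigma_q-\bar x\sigma_q\sigma_k\sigma_\epsilon)\frac{J_+-J_-}\omega\Big\},\\
\Phi_4={}&\int_0^1dx\Big\{\epsilon_0\Big[(4\bar x-x)J_-+x\bar x\,\omega\dot J_--3R_a(-\omega)-x\bar x\,q^2\frac{\dot J_--\dot J_0}\omega\Big]\\
&-i\boldsymbol\sigma\cdot(\boldsymbol\epsilon\times\mathbf q)\frac{J_--J_0}\omega\Big\}\sigma_k .\end{aligned}\tag{20}$$

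The axial part follows from Eqs. (9)–(11) and the identity $\sigma_i\sigma_b\sigma_c\sigma_i=3\,\mathbf b\cdot\mathbf c-i\boldsymbol\sigma\cdot(\mathbf b\times\mathbf c)$:

$$\begin{aligned}\Phi_A={}&\epsilon_0\omega\Big[\tfrac12\mathcal T^2J_K(\omega)+\sum_aL^aJ_a(-\omega)\Big]+\frac{\epsilon\cdot k}{16\pi}\sum_{ba}S^{ba}\Omega_{ba}(t)\\
&+\tfrac12\mathcal O^2\left[3\boldsymbol\epsilon\cdot\mathbf k+i\boldsymbol\sigma\cdot(\boldsymbol\epsilon\times\mathbf k)\right]R_K(\omega)\\
&+\sum_a\left\{U_{3/2}^a\left[2\boldsymbol\epsilon\cdot\mathbf k-i\boldsymbol\sigma\cdot(\boldsymbol\epsilon\times\mathbf k)\right]+U^a_{1/2}\,\sigma_\epsilon\sigma_k\right\}R_a(-\omega).\end{aligned}\tag{21}$$

Its flavor factors are $\mathcal T=T(z)$, $\mathcal O=G(w)G(\kappa)$, $L^a=-T([w,t^a])T([\kappa,t^a])$ and

$$U^a_{3/2}=\tfrac43G^a\mathcal OG^a,\qquad U^a_{1/2}=\tfrac13[G^aG(w)+3G(w)G^a][G(\kappa)G^a+3G^aG(\kappa)].$$

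**Contact terms.** The second and third order Lagrangians are listed in Refs. [14, 18]. Operators that contain only $\chi_+$, only the field strength $V_{\mu\nu}$, or $\chi_+$ and a single $A$ belong to the masses and form factors of Eq. (18). So do the operators for the Goldberger–Treiman discrepancies and the axial radii. These two leave local remainders of the form $m_K^2\sigma_\epsilon$ and $k^\nu(q_\nu\epsilon_i-q_i\epsilon_\nu)\sigma_i$.

The other operators are of the types $AA$ and $A\chi_-$ for the axial current, and $AV_{\mu\nu}$ for the vector current. Each carries a factor $k$ or $m_K^2$, and the last type contains $\epsilon$ only through the field strength. With $\bar p=(p+p')/2$, parity and rotational invariance then give $H_c=\mathcal N(h^{(2)}+h^{(3)})$, where

$$h^{(2)}=\bar u(p')\left[c_1\,\epsilon\cdot k+c_2\frac{(\bar p\cdot\epsilon)(\bar p\cdot k)}{M^2}+c_3\,i\sigma^{\mu\nu}\epsilon_\mu k_\nu\right]u(p),\tag{22}$$

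$$\begin{aligned}h^{(3)}={}&\epsilon_0(d_1\omega^2+d_2m_K^2+d_3\,\mathbf q\cdot\mathbf k)+d_4\,\omega\,\boldsymbol\epsilon\cdot\mathbf k\\
&+i\boldsymbol\sigma\cdot(d_5\,\omega\,\boldsymbol\epsilon\times\mathbf k+d_6\,\epsilon_0\,\mathbf q\times\mathbf k+d_7\,\omega\,\boldsymbol\epsilon\times\mathbf q)\\
&+d_8m_K^2\sigma_\epsilon+d_9\,\omega(\omega\sigma_\epsilon-\epsilon_0\sigma_q)\\
&+d_{10}\,\boldsymbol\sigma\cdot[\mathbf k\times(\mathbf q\times\boldsymbol\epsilon)]+id_{11}\,\mathbf k\cdot(\mathbf q\times\boldsymbol\epsilon).\end{aligned}\tag{23}$$

The constants depend on $I$ and need not all be independent. They also absorb the finite terms dropped by doing the spin algebra in three dimensions.

**Flavor factors.** Define

$$g_\pi=D+F,\qquad g_\eta=3F-D,\qquad g_\Lambda=D+3F,\qquad g_\Sigma=D-F .$$

The strangeness-changing matrix elements are

$$G(e_{3j})|N_m\rangle=-\frac{g_\Lambda}{\sqrt6}\delta_{jm}|\Lambda\rangle+\frac{g_\Sigma}{\sqrt2}\tau^c_{jm}|\Sigma^c\rangle,$$

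$$G(e_{3j})|\Lambda\rangle=\frac{g_\eta}{\sqrt6}|\Xi_j\rangle,\qquad G(e_{3j})|\Sigma^c\rangle=\frac{g_\pi}{\sqrt2}\tau^c_{js}|\Xi_s\rangle .$$

For a pion, $G^a$ equals $g_\pi\tau^a/2$ on $N$, $D/\sqrt3$ between $\Lambda$ and $\Sigma^a$, and $F$ times the isospin generator on $\Sigma$. For the $\eta$, $G^8$ equals $g_\eta/(2\sqrt3)$, $-D/\sqrt3$ and $D/\sqrt3$ on $N$, $\Lambda$ and $\Sigma$. The elements of $T$ follow by setting $D=0$ and $F=1$.

We sum $a$ and $b$ over each isospin multiplet, using

$$\sum_{a\in K}t^a\otimes t^a=\tfrac12\sum_s(e_{s3}\otimes e_{3s}+e_{3s}\otimes e_{s3}),$$

$$\sum_a[w,t^a]\otimes t^a=\tfrac12\sum_{P,s}(z^P_{is}\otimes e_{s3}-e_{s3}\otimes z^P_{is}),$$

$$\{\hat w,\hat\kappa\}\zeta=\{\{w,\kappa\},\zeta\}-2w\zeta\kappa-2\kappa\zeta w,$$

where $z_{is}=[e_{i3},e_{3s}]$.

On the nucleon doublet, the isospin factors are $\Pi_\Lambda=e_{ij}$ and $\Pi_\Sigma=\delta_{ij}-e_{ij}/2$. They obey $\tau^c\Pi_\Lambda\tau^c=2\Pi_\Sigma$ and $\tau^c\Pi_\Sigma\tau^c=2\Pi_\Sigma+\frac32\Pi_\Lambda$. As an example, $\mathcal O=\frac16g_\Lambda^2\Pi_\Lambda+g_\Sigma^2\Pi_\Sigma$ gives

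$$C_4^{\pi K}=\tfrac12G(z^\pi_{is})\,\mathcal O_{sj}=\tfrac18g_\pi g_\Lambda^2\Pi_\Lambda-\tfrac14g_\pi g_\Sigma^2\Pi_\Sigma .$$

The only nonzero entries of $C_1$ and $C_3$ are

$$C_1^{KP}=\tfrac12\mathcal T\gamma_P,\qquad C_3^{KP}=-\tfrac12\mathcal O\gamma_P,\qquad P=\pi,\eta .\tag{24}$$

The other factors are listed in Tables I and II.

**Table I.** Flavor factors for the two values of the $KN$ isospin.

| | $I=1$ | $I=0$ |
|---|---|---|
| $\Pi_\Lambda,\ \Pi_\Sigma$ | $1,\ 1/2$ | $-1,\ 3/2$ |
| $\mathcal T$ | $2$ | $0$ |
| $\mathcal O$ | $2(D^2+3F^2)/3$ | $4D(D-3F)/3$ |
| $\gamma_\pi,\ \gamma_\eta$ | $g_\pi/2,\ g_\eta/2$ | $-3g_\pi/2,\ g_\eta/2$ |
| $C_2^{\pi K},\ C_2^{\eta K}$ | $-g_\pi,\ -g_\eta/2$ | $3g_\pi/2,\ 0$ |
| $C_2^{K\pi},\ C_2^{K\eta}$ | $(D-2F)/2,\ -3F/2$ | $-3F/2,\ 3D/2$ |
| $L^\pi,\ L^K,\ L^\eta$ | $1,\ 5/2,\ 3/2$ | $3/2,\ -3/2,\ 0$ |
| $S^{\pi\pi},\ S^{\eta\eta}$ | $3g_\pi^2/4,\ g_\eta^2/4$ | $3g_\pi^2/4,\ g_\eta^2/4$ |
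| $S^{\pi\eta}+S^{\eta\pi}$ | $g_\pi g_\eta/2$ | $-3g_\pi g_\eta/2$ |
| $S^{KK}$ | $g_\Lambda^2/6+g_\Sigma^2$ | $3g_\Sigma^2/2$ |

**Table II.** Remaining flavor factors, written as $\alpha\,\Pi_\Lambda+\beta\,\Pi_\Sigma$.

| | $\alpha$ | $\beta$ |
|---|---|---|
| $C_4^{\pi K}$ | $g_\pi g_\Lambda^2/8$ | $-g_\pi g_\Sigma^2/4$ |
| $C_4^{\eta K}$ | $g_\eta g_\Lambda^2/24$ | $g_\eta g_\Sigma^2/4$ |
| $C_4^{K\pi}$ | $Dg_\Lambda g_\Sigma/4$ | $Dg_\Lambda g_\Sigma/6+Fg_\Sigma^2$ |
| $C_4^{K\eta}$ | $Dg_\Lambda^2/12$ | $-Dg_\Sigma^2/2$ |
| $U_{3/2}^\pi$ | $g_\pi^2g_\Sigma^2/2$ | $g_\pi^2(g_\Lambda^2+6g_\Sigma^2)/9$ |
| $U_{3/2}^K$ | $(5D^2-9F^2)^2/27$ | $2(D^2+3F^2)^2/27$ |
| $U_{3/2}^\eta$ | $g_\eta^2g_\Lambda^2/54$ | $g_\eta^2g_\Sigma^2/9$ |
| $U_{1/2}^\pi$ | $(g_\pi g_\Sigma-2Dg_\Lambda)^2/8$ | $(g_\pi g_\Lambda-6Dg_\Sigma)^2/36+g_\Sigma^2(g_\pi+6F)^2/6$ |
| $U_{1/2}^K$ | $4(2D^2-9F^2)^2/27+g_\Lambda^4/12$ | $8(2D^2-3F^2)^2/27+3g_\Sigma^4/2$ |
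| $U_{1/2}^\eta$ | $g_\Lambda^2(g_\eta-6D)^2/216$ | $g_\Sigma^2(g_\eta+6D)^2/36$ |

## III. Results and Discussion

We begin with five tests of Eq. (17).

**Renormalization.** A change of $\lambda$ replaces $J$ by $J+cE$ for some constant $c$. The vector functions change by

$$\delta\Phi_1=\delta\Phi_2=-\tfrac c2\,\omega(\omega\sigma_\epsilon-\epsilon_0\sigma_q),$$

$$\delta\Phi_3=-ic\,\mathbf k\cdot(\mathbf q\times\boldsymbol\epsilon),\qquad\delta\Phi_4=\tfrac{ic}2\,\boldsymbol\sigma\cdot(\boldsymbol\epsilon\times\mathbf q)\,\sigma_k .$$

These are absorbed by $d_9$, $d_{10}$ and $d_{11}$. The structure $\epsilon_0\omega\sigma_k$, for which Eq. (23) has no counterterm, cancels in both $\Phi_3$ and $\Phi_4$. The change of $\Phi_A$ is absorbed by $d_1$, $d_4$ and $d_5$.

**Current conservation.** Take equal meson masses, $q^2=0$ and $\epsilon=q$. The integrands in Eq. (12) become total derivatives in $x$, and

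$$W(\Gamma,E)=\sigma_i\Gamma\sigma_i\left[\mathcal K(E+\omega)-\mathcal K(E)\right].$$

By Eq. (8), each of the four $\Phi_n$ then vanishes, as required.

**Unitarity.** Above threshold, ${\rm Im}\,J_K(\omega)=|\mathbf k|/4\pi$ and ${\rm Im}\,R_K(\omega)=|\mathbf k|^3/(12\pi\omega^2)$. The absorptive part of $\Phi_A$ is therefore

$$\frac{|\mathbf k|}{8\pi}\left[\mathcal T^2\epsilon_0\omega+\frac{\mathbf k^2}{3\omega^2}\mathcal O^2\sigma_i\sigma_k\sigma_\epsilon\sigma_i\right].$$

This agrees with rescattering of the tree current $\mathcal N(-\mathcal T\epsilon_0+\mathcal O\sigma_\epsilon\sigma_\ell/\omega)$ by the tree $KN$ amplitude $(-\mathcal T\omega+\mathcal O\sigma_\ell\sigma_k/\omega)/2f^2$.

**Kaon-nucleon scattering.** Replace the axial current by an incoming kaon, $\epsilon\to-\mathcal Nq$. The mass term $\tilde\chi$ now also contributes to class (d). At threshold it cancels the term $\{\{w,\kappa\},\zeta\}$ in $\{\hat w,\hat\kappa\}\zeta$. This removes $S^{\pi\pi}$ and $S^{KK}$, and multiplies the $\pi\eta$ and $\eta\eta$ factors by $2/3$ and $4/9$. Calling the new factors $\tilde S$, we obtain

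$$T_{KN}^{\rm loop}=\frac{m_K^2}{2f^4}\Big[\tfrac12\mathcal T^2J_K(m_K)+\sum_aL^aJ_a(-m_K)+\frac1{16\pi}\sum_{ba}\tilde S^{ba}\Omega_{ba}(0)\Big].$$

With Table I, this reproduces Eqs. (10) and (11) of Kaiser [12] term by term, for both isospins.

**Two flavors.** For pion electroproduction, the isospin-odd parts of both $C_1$ and $C_2$ equal $-\frac12$ times the Kroll–Ruderman coupling. Equation (19) then gives the relative threshold slope

$$-\frac1{8\pi^2f^2}\int_0^1dx\,\frac{x\bar x\arcsin x}{\sqrt{1-x^2}}=\frac1{128f^2}\left(1-\frac{12}{\pi^2}\right),$$

which is the result of Ref. [8]. For the axial current, $S=g_A^2$ in the isospin-even channel. Equation (11) then gives the slope $g_A^2\left(\frac65-\arctan\frac12\right)/(128\pi^2f^3)$ of $L_{0+}^{(+)}$, which is Eq. (13) of Ref. [9].

**Low-energy theorems.** Two kinds of prediction do not depend on the constants $c_n$ and $d_n$.

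First, through $O(p^3)$, $H_c$ is at most linear in the direction of $\mathbf k$. All $KN$ waves with orbital angular momentum two or higher are therefore fixed by Eqs. (18)–(21).

Second, at $\mathbf k=0$ the current reduces to four amplitudes,

$$H=\mathcal N\left[\mathcal C\,\epsilon_0+\mathcal E\,\sigma_\epsilon+\mathcal L\,\frac{\epsilon_0\sigma_q}{m_K}+\mathcal M\,\frac{i\boldsymbol\sigma\cdot(\boldsymbol\epsilon\times\mathbf q)}{m_K}\right].\tag{25}$$

They determine the cross section near threshold through the spin average

$$\overline{|H|^2}=|\mathcal N|^2\left\{|\mathcal C\epsilon_0|^2+\left|\mathcal E\boldsymbol\epsilon+\frac{\mathcal L\epsilon_0\mathbf q+i\mathcal M\,\boldsymbol\epsilon\times\mathbf q}{m_K}\right|^2\right\}.$$

Set $\mathbf k=0$ and $\omega=m_K$ in Eqs. (22) and (23), and use $\boldsymbol\epsilon\cdot\mathbf q=\epsilon_0q_0$. To this order, $H_c$ adds only a $q^2$-independent constant to each amplitude. The functions $\Phi_3$ and $\Phi_4$ vanish, and so do the $P$-wave terms of $\Phi_A$. Hence

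$$\begin{aligned}\mathcal E&=\mathcal E_B+\frac{m_K}{f^2}\sum_{ba}\int_0^1dx\left(C_1^{ba}J_+-C_2^{ba}J_-\right)+{\rm const},\\
\mathcal L&=\mathcal L_B+\frac{m_K^2}{f^2}\sum_{ba}\int_0^1dx\left(xC_1^{ba}\dot J_++\bar xC_2^{ba}\dot J_-\right)+{\rm const},\\
\mathcal C&=\mathcal C_B-\frac{m_K}{16\pi f^2}\sum_{ba}S^{ba}\,\Omega_{ba}(q^2-m_K^2)+{\rm const},\\
\mathcal M&=\mathcal M_B+{\rm const}.\end{aligned}\tag{26}$$

The subscript $B$ refers to Eq. (18). The differences $\mathcal E(q^2)-\mathcal E(0)$, and likewise for $\mathcal L$, $\mathcal C$ and $\mathcal M$, are thus independent of $\lambda$ and of every contact constant.

Apart from recoil terms, $\mathcal E_B=\sum_PG_{A,P}(q^2)$, while $\mathcal L_B$ is given by the meson poles. The amplitudes $\mathcal C_B$ and $\mathcal M_B$ follow the Sachs form factors, evaluated at $t$ and not at $q^2$. The four amplitudes therefore have no common form factor.

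**Size of the corrections.** From Eq. (7),

$$\frac{\partial J}{\partial m^2}=-\frac{\arccos(-E/m)}{8\pi^2\sqrt{m^2-E^2}} .$$

The loop contribution to the slope of $\mathcal E$ at $q^2=0$ is then

$$\mathcal E'_{\rm loop}=\frac1{8\pi^2f^2}\sum_{P=\pi,\eta}\left(C_1^{KP}\mathcal I_1^P-C_2^{PK}\mathcal I_2^P-C_2^{KP}\mathcal I_3^P\right),\tag{27}$$

$$\mathcal I_n^P=\int_0^1dx\,\frac{x\bar x\,\arccos(-E_n/m_x)}{\sqrt{m_x^2-E_n^2}} .$$

Here $(E_1,E_2,E_3)=(x,-x,-\bar x)$, $m_x^2=x+\bar x\mu^2$ and $\mu=m_P/m_K$. The sum of the first two integrals is elementary:

$$\mathcal I_1+\mathcal I_2=\frac\pi4\left[(1+\mu^2)(1-3\mu^2)\,{\rm arccot}\,\mu+\mu(1+3\mu^2)\right].$$

We take $m_\pi=138$, $m_K=495$ and $m_\eta=548$ MeV. The remaining integrals are smooth and were evaluated by hand, with Gauss rules of three or five points:

$$\mathcal I^\pi_{1,2,3}\simeq0.829,\ 0.284,\ 0.261,\qquad\mathcal I^\eta_{1,2,3}\simeq0.434,\ 0.195,\ 0.196 .$$

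For the slope of $\mathcal C$ we need $\Omega'$ at $t=-m_K^2$. For equal masses,

$$-m_K\Omega'=\tfrac12(1-2\mu^2)\arctan\frac1{2\mu}+\frac{\mu(1+2\mu^2)}{1+4\mu^2}.$$

This gives $0.694$, $0.368$ and $0.340$ for $\pi\pi$, $KK$ and $\eta\eta$. Quadrature gives $0.451$ for $\pi\eta$. Table III shows the resulting slopes for the parameters of Ref. [4]: $D=0.804$, $F=0.463$ and $f=92.4$ MeV.

**Table III.** Threshold amplitudes at lowest order (LO) and their slopes at $q^2=0$, in GeV$^{-2}$. The dipole slope is $2/M_F^2$ times the LO value. The range in parentheses corresponds to $M_F$ between 1.1 and 0.9 GeV.

| Channel | $\mathcal E_{\rm LO}$ | $\mathcal E'_{\rm dipole}$ | $\mathcal E'_{\rm loop}$ | $\mathcal C_{\rm LO}$ | $\mathcal C'_{\rm dipole}$ | $\mathcal C'_{\rm loop}$ |
|---|---|---|---|---|---|---|
| $pK^+$ | 0.93 | 1.85 (1.53 to 2.29) | 1.81 | 2 | 4.0 | 3.2 |
| $pK^0$ | 1.27 | 2.53 (2.09 to 3.13) | 1.35 | 1 | 2.0 | 1.1 |
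| $nK^+$ | −0.34 | −0.68 (−0.56 to −0.84) | 0.46 | 1 | 2.0 | 2.1 |

The comparison is most direct for $\mathcal E$. Suppose that the nucleon axial form factors have the slope of a dipole of mass 1 GeV. Through $O(p^3)$, the slope of $\mathcal E$ then exceeds that of Ref. [4] by exactly $\mathcal E'_{\rm loop}$.

For $pK^+$ the slope nearly doubles, which corresponds to an effective dipole mass of 0.71 GeV. For $nK^+$ the loops have the opposite sign to the dipole term and cancel about two thirds of it. No choice of a common $M_F$ can reproduce both effects.

The decay constant used in the loops is ambiguous at this order. Taking $f=f_K=113$ MeV multiplies the loop columns by 0.67 and gives an effective mass of 0.78 GeV for $pK^+$. The shift of $\mathcal E'$ still lies outside the dipole range in all three channels.

**Limitations.** We have not determined the contact constants, so we give no new total cross sections. The constants $c_{1,2,3}$ and combinations of $d_{1,\dots,7}$ also enter $KN$ scattering. The constants $d_{8,\dots,11}$ enter meson photoproduction and the Goldberger–Treiman discrepancies. For muons, the tree terms proportional to $q^\mu$ in Ref. [4] can be restored, but we have not calculated their corrections.

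The SU(3) expansion also converges slowly [12], and the decuplet appears here only through the constants. Table III therefore gives third order predictions, and the next order may be sizable. It does show that a 10% variation of $M_F$ underestimates the known corrections to the $q^2$ dependence.

In summary, we have extended the current for weak single kaon production from tree level to the complete one-loop order, for all three charge channels. The result satisfies the renormalization and current conservation tests, and it reproduces the known limits in kaon-nucleon scattering and pion production. It fixes the higher partial waves and the $q^2$ dependence of the threshold amplitudes without free contact constants. That dependence differs from one amplitude and channel to another, and Eq. (26) can replace the common dipole near threshold.
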